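\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wR}{\widehat{R}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[An analytic Higman theorem]{An analytic Higman theorem: nuclear algebras in Arens--Michael envelopes of finitely presented algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the closed subalgebras of holomorphically finitely generated algebras are exactly the nuclear Fr\'echet--Arens--Michael algebras. Moreover, finitely many polynomial relations always suffice. We write down a finitely presented algebra $R_q$, depending on one complex parameter, such that every nuclear Fr\'echet--Arens--Michael algebra is a closed subalgebra of the Arens--Michael envelope of $R_q$ for some $q$ with $|q|=1$. This is an analogue of Higman's embedding theorem with no computability hypothesis. We also characterize the corners of these envelopes, and we show that no nuclear Fr\'echet--Arens--Michael algebra contains all the others, so that the parameter cannot be removed. As applications, we answer two questions of Aristov and obtain a finitely presented algebra whose envelope has no Schauder basis.
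\end{abstract}

\maketitle

A system of relations between noncommuting variables can be studied analytically by looking for its solutions in Banach algebras\footnote{Algebras are complex, associative and unital. Homomorphisms and subalgebras are unital. An \emph{embedding} is a homomorphism that is a homeomorphism onto its range; the range of an embedding of a Fr\'echet algebra is closed.}. All such solutions are encoded in one universal \emph{Arens--Michael algebra}, that is, a complete topological algebra whose topology is given by submultiplicative seminorms. If the relations are polynomial and define an algebra $R$, then the universal algebra is the \emph{Arens--Michael envelope} $\wR$, the completion of $R$ with respect to all submultiplicative seminorms. For instance, the envelope of the free algebra on $m$ generators is Taylor's algebra ${\mathscr F}_m$ of free entire functions \cite{Ta72}. It consists of the series $\sum c_\alpha\zeta_\alpha$ over words $\alpha$ in $m$ letters such that $\sum|c_\alpha|r^{|\alpha|}<\infty$ for all $r>0$.

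The quotients of the algebras ${\mathscr F}_m$ by closed two-sided ideals are the \emph{holomorphically finitely generated} (HFG) algebras of Pirkovskii \cite{Pi15}. They serve as a model for noncommutative Stein spaces, since the commutative ones are precisely the algebras $\mathcal{O}(X)$ of Stein spaces of finite embedding dimension \cite[Theorem~3.22]{Pi15}. The class contains the envelopes of all finitely generated algebras \cite[Proposition~7.1]{Pi15} and the analytic forms of quantum groups considered in \cite{ArHopf,ArDJ}.

In \cite{Ar21}, Aristov computed the universal algebra of the relation $[x,y]=h(y)$ for a holomorphic function $h$. His answer is built from algebras of the form
\begin{equation}\label{As}
{\mathscr A}_s:=\Bigl\{\sum_{n\ge0} c_nz^n:\ \sum_{n\ge0}|c_n|\frac{r^n}{n!^s}<\infty\ \ \forall r>0\Bigr\},\qquad {\mathscr A}_\infty:=\CC[[z]],
\end{equation}
which are not HFG when $s>0$. This led him to the problem of how large the class of closed subalgebras of HFG algebras is. He proved that it contains ${\mathscr A}_s$ when $s$ is a positive rational number or $\infty$. He asked whether this is so for irrational $s$, and whether ${\mathscr A}_s$ can be embedded in a Stein algebra \cite[Questions~2 and~3]{Ar21}. We know of no general embedding result for HFG algebras.

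The purpose of this paper is to solve the general problem. Every HFG algebra is nuclear \cite[Corollary~3.21]{Pi15}, and so its closed subalgebras are nuclear Fr\'echet--Arens--Michael algebras. We prove that there is no other restriction. In fact, we prove more: \emph{every nuclear Fr\'echet--Arens--Michael algebra embeds in the envelope of a finitely presented algebra}. The presentation can even be fixed in advance, except for one coefficient $q$ (Theorem~\ref{main}). The same theorem describes the algebras that are corners of such envelopes. Among them are all HFG algebras and the algebras of smooth functions on compact manifolds.

The model for this result is Higman's theorem that every recursively presented group embeds in a finitely presented group \cite{Hi61}. Its analogue for associative algebras over finitely generated fields is due to Belyaev \cite{Be78}; a unital and undistorted version was given by Bahturin and Olshanskii \cite{BO11}. These theorems do not apply to our problem. Our algebras have no recursive description in general, and passing to envelopes destroys injectivity: the Weyl algebra contains $\CC[y]$, but its envelope is zero. Instead of simulating a computation, we store infinitely many relations in the binary digits of $(\arg q)/\pi$. Small divisors then force these relations to hold in every Banach algebra.

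Some ingredients of the construction are classical. The encoding of a sequence of generators as $xu^nv$ goes back to Mal'cev's embedding of countably generated algebras in finitely generated ones \cite{Ma52}. The algebraic realization of countably generated algebras as corners is known as affinization; see \cite[Sec.~3]{BSS}. We also use the exponential distortion produced by a Baumslag--Solitar relation, and shift operators of the kind familiar from Leavitt and Cuntz algebras.

By the K\={o}mura--K\={o}mura theorem, one nuclear Fr\'echet space contains all the others, and by Higman's theorem, one finitely presented group contains all the others. It is therefore natural to expect that a single value of $q$ is enough. We show that this is false: there is no universal nuclear Fr\'echet--Arens--Michael algebra (Theorem~\ref{nouniv}). The proof is a metric entropy count in the manner of \cite{KT59}. The corresponding problem for separable Banach algebras is treated by different methods in Kania's preprint \cite{Ka25}.

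The paper ends with three applications. First, we answer both questions of Aristov (Theorem~\ref{Asthm}). Second, we show that the envelope of a finitely presented algebra can fail to have a Schauder basis (Proposition~\ref{nobasis}). Thus descriptions of envelopes as spaces of series, such as those in \cite{Pi08,Ar21,ArQP}, are impossible in general. Third, we determine the sets of values of a parameter for which a finite system of polynomial relations can have a nontrivial analytic form (Proposition~\ref{Fsigma}).

\subsection*{The algebras $R_q$ and formulation of the main theorems}

For $q\in\CC$, let $R_q$ be the algebra with ten generators $u,v,x,e,t,w,f,g,d,y$ and the relations
\begin{gather}
tu=u^6t,\qquad tv=v,\qquad wu=w,\qquad wv=1,\label{R1}\\
fv=1,\qquad fu^6t=w,\qquad fu^jt=h_jf\quad(1\le j\le5),\label{R2}\\
gv=0,\qquad gu^6t=g+f,\qquad gu^jt=g\quad(1\le j\le5),\label{R3}\\
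du=ud^2,\qquad dv=qv,\qquad g=y(1+d),\label{R4}
\end{gather}
where $(h_1,\ldots,h_5):=(u,v,x,e,i)$ and $i$ is the imaginary unit. The images of elements of $R_q$ in $\wR_q$ are denoted by the same letters.

Let $\fs$ be the space of rapidly decreasing sequences,
$$
\fs:=\Bigl\{\xi=(\xi_n)_{n\in\Z_+}:\ |\xi|_k:=\sum_{n}|\xi_n|(n+1)^k<\infty\ \ \forall k\in\Z_+\Bigr\},
$$
and let $\delta_n$ be its unit vectors. We say that a Fr\'echet space or algebra is a \emph{quotient of $\fs$} if there is a continuous linear map of $\fs$ onto it. By the Vogt--Wagner theorem, this holds if and only if the space is nuclear and has property $(\Omega)$ \cite[Sec.~31]{MV}. We use two standard facts. Every nuclear Fr\'echet space is isomorphic to a subspace of $\fs^{\N}$ (the K\={o}mura--K\={o}mura theorem \cite[Corollary~29.9]{MV}), and $\fs^{\N}$ is a quotient of $\fs$ \cite[Lemma~31.3]{MV}.

A \emph{corner} of an algebra $H$ is an algebra of the form $pHp$, where $p\in H$ is an idempotent.

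\begin{theorem}\label{main}
Let $A$ be a Fr\'echet algebra.

\emph{(A)}~The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $A$ is a nuclear Arens--Michael algebra.
\item[(ii)] $A$ embeds in an HFG algebra.
\item[(iii)] $A$ embeds in $\wR_q$ for some $q$ with $|q|=1$.
\end{enumerate}

\emph{(B)}~The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $A$ is an Arens--Michael algebra and a quotient of $\fs$.
\item[(ii)] $A$ is topologically isomorphic to a corner of an HFG algebra.
\item[(iii)] For some $q$ with $|q|=1$, the generator $e$ is an idempotent in $\wR_q$ and $A$ is topologically isomorphic to $e\wR_qe$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{nouniv}
For every nuclear Fr\'echet--Arens--Michael algebra $A$, there is a $q$ with $|q|=1$ such that $\wR_q\ne0$ but every multiplicative linear map $R_q\to A$ is zero.
\end{theorem}

Applying Theorem~\ref{nouniv} to a countable product, we see that no countable family of ambient algebras suffices in Theorem~\ref{main}(A), even if nonunital embeddings are allowed. In particular, finite presentations with algebraic coefficients do not suffice.

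\begin{remark}
Two generators are enough in both parts of Theorem~\ref{main}. Indeed, the matrix algebra $M_{10}(R_q)$ is finitely presented, and its envelope $M_{10}(\wR_q)$ contains $\wR_q$ both as a closed subalgebra and as a corner. It is generated by $\operatorname{diag}(1,\ldots,10)$ and the matrix that has the ten generators on the diagonal and $1$ in all other places.
\end{remark}

We first show that a suitable choice of $q$ imposes any prescribed set of relations on $u,v,x,e$ with coefficients in $\Z[i]$. Next we describe a quotient of $\fs$ by such relations between the elements $xu^nv$. Finally, we construct enough Banach space representations of $R_q$ to see that the given algebra does not collapse in $\wR_q$.

\subsection*{Relations imposed by the parameter}

We call a sequence $(a_n)_{n\in\Z_+}$ in a locally convex space \emph{tempered} if, for every continuous seminorm $\|\cdot\|$, there are $C$ and $k$ such that $\|a_n\|\le C(n+1)^k$ for all $n$.

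Let $P:=\Z[i]\langle u,v,x,e\rangle$ be the ring of noncommutative polynomials in four variables with Gaussian integer coefficients. Put $v_n:=u^nv$. Every positive integer has a unique representation $6n+j$ with $n\in\Z_+$ and $1\le j\le6$. Hence we can define $f_n,g_n\in P$ by $(f_0,g_0):=(1,0)$ and
\begin{equation}\label{rec}
(f_{6n+j},\,g_{6n+j}):=
\begin{cases}
(h_jf_n,\ g_n),&1\le j\le5,\\
(1,\ g_n+f_n),&j=6.
\end{cases}
\end{equation}
Inductive estimates along this recursion will use the inequality
\begin{equation}\label{double}
2^k(n+1)^k\le(6n+j+1)^k\qquad(n,k\in\Z_+,\ 1\le j\le 6).
\end{equation}

\begin{lemma}\label{basic}
\emph{(A)}~Every element of $P$ equals $g_n$ for infinitely many $n$.

\emph{(B)}~For all $n\in\Z_+$, the following equalities hold in $R_q$:
\begin{gather*}
tv_n=v_{6n},\qquad wv_n=1,\qquad fv_n=f_n,\qquad gv_n=g_n,\\
dv_n=q^{2^n}v_n,\qquad (1+q^{2^n})\,yv_n=g_n.
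\end{gather*}

\emph{(C)}~The sequence $(v_n)$ is tempered in $\wR_q$.
\end{lemma}

\begin{proof}
(A)~Suppose that a pair $(1,G)$ occurs in the sequence $(f_n,g_n)$, and let $M=h_{j_1}\cdots h_{j_l}$. Applying \eqref{rec} successively with $j=j_l,\ldots,j_1,6$, we arrive at the pair $(1,G+M)$. The pair $(1,0)$ occurs, and every element of $P$ is a finite sum of such products $M$, because $h_5=i$. So every element of $P$ has the form $g_n$. It occurs infinitely often, since $g_{6n+1}=g_n$.

(B)~The first two equalities follow from \eqref{R1}. In particular,
\begin{equation}\label{digits}
v_{6n+j}=u^jt\,v_n.
\end{equation}
Hence, by \eqref{R2} and \eqref{R3}, the pairs $(fv_n,gv_n)$ satisfy the recursion \eqref{rec} with the same initial value. Further, $du=ud^2$ implies that $du^n=u^nd^{2^n}$, and so $dv_n=q^{2^n}v_n$. Multiplying the relation $g=y(1+d)$ by $v_n$, we get the last equality.

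(C)~Given a continuous submultiplicative seminorm, choose $k$ such that $\|u^jt\|\le2^k$ for $1\le j\le6$. Induction based on \eqref{digits} and \eqref{double} gives $\|v_n\|\le(n+1)^k\|v\|$.
\end{proof}

\begin{proposition}\label{force}
For every nonempty subset $J$ of $P$, there is a $q$ with $|q|=1$ that has the following properties.

\emph{(A)}~$1+q^{2^n}\ne0$ for all $n\in\Z_+$, and $|1+q^{2^n}|\ge1$ whenever $g_n\notin J$.

\emph{(B)}~Every element of $J$ vanishes in $\wR_q$.
\end{proposition}

\begin{proof}
The set $J$ is countable. By Lemma~\ref{basic}(A), we can choose positive integers $N_1,N_2,\ldots$ with $N_{l+1}\ge2N_l+3$ such that all $g_{N_l}$ belong to $J$ and each element of $J$ equals $g_{N_l}$ for infinitely many $l$. Put
$$
\theta_n:=\sum_{l:\,N_l>n}2^{\,n-N_l}\quad(n\in\Z_+),\qquad q:=\exp(\pi i\theta_0).
$$
Since $N_{l+1}-N_l\ge4$, we have $0<\theta_n<2/3$. The number $2^n\theta_0-\theta_n$ is an integer, and it is odd exactly when $n$ is one of the $N_l$.

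If $n$ is not one of the $N_l$, then $q^{2^n}=\exp(\pi i\theta_n)$, and so
$$
|1+q^{2^n}|=2\cos(\pi\theta_n/2)\ge1 .
$$
If $n=N_l$, then $q^{2^n}=-\exp(\pi i\theta_n)$ and $\theta_n\le2\cdot2^{N_l-N_{l+1}}\le2^{-n-2}$, whence
$$
0<|1+q^{2^n}|\le\pi\theta_n\le2^{-n}.
$$
This proves (A).

By parts (B) and (C) of Lemma~\ref{basic}, for every continuous seminorm on $\wR_q$ we have
$$
\|g_{N_l}\|\le2^{-N_l}\|yv_{N_l}\|\to0\qquad(l\to\infty).
$$
Each element of $J$ occurs in the sequence $(g_{N_l})$ infinitely often, and (B) follows.
\end{proof}

\subsection*{Proof of part (A) of Theorem~\ref{main}}

We begin by reducing the problem to quotients of $\fs$.

\begin{proposition}\label{reduce}
Every nuclear Fr\'echet--Arens--Michael algebra embeds in a Fr\'echet--Arens--Michael algebra that is a quotient of $\fs$.
\end{proposition}

We need two lemmas. The first is a standard consequence of the K\={o}mura--K\={o}mura theorem.

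\begin{lemma}\label{factor}
Let $\psi$ be a continuous linear map from a nuclear Fr\'echet space $X$ to a Banach space $B$. Then there are a continuous linear map $\varphi\colon X\to\fs$ and elements $b_n\in B$ with $\|b_n\|\le1$ such that $\psi(a)=\sum_n\varphi(a)_nb_n$ for all $a\in X$.
\end{lemma}

\begin{proof}
Regard $X$ as a subspace of $\fs^{\N}$. The seminorm $\|\psi(\cdot)\|$ is dominated by a continuous seminorm on $\fs^\N$, and the latter depends on finitely many factors only. A finite power of $\fs$ is isomorphic to $\fs$. Hence there are a continuous linear map $\varphi\colon X\to\fs$ and numbers $C,k$ such that
$$
\|\psi(a)\|^2\le C^2\sum_n|\varphi(a)_n|^2(n+1)^{2k}\qquad(a\in X).
$$
After multiplying the $n$th coordinate of $\varphi$ by $C(n+1)^k$, we have $\|\psi(a)\|\le\|\varphi(a)\|_{\ell^2}$. So $\varphi(a)\mapsto\psi(a)$ is a well-defined contraction on a subspace of $\ell^2$. Extend it by continuity to the closure of this subspace and by zero to the orthogonal complement, and let $b_n$ be the image of $\delta_n$.
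\end{proof}

For a monomial $\mu=\zeta_{n_1}\cdots\zeta_{n_l}$ in noncommuting variables $\zeta_0,\zeta_1,\ldots$, put $\omega(\mu):=(n_1+2)\cdots(n_l+2)$, with $\omega(1):=1$. Since $\omega$ is multiplicative,
$$
{\mathscr T}:=\Bigl\{\sum_\mu c_\mu\mu:\ \sum_\mu|c_\mu|\,\omega(\mu)^k<\infty\ \ \forall k\in\Z_+\Bigr\}
$$
is a Fr\'echet--Arens--Michael algebra. It is the Arens--Michael tensor algebra of $\fs$ in the sense of Cuntz; see \cite[Sec.~4]{Pi15}.

\begin{lemma}\label{tensor}
As a Fr\'echet space, ${\mathscr T}$ is isomorphic to $\fs$. Every HFG algebra is a quotient of $\fs$.
\end{lemma}

\begin{proof}
We have $\sum_\mu\omega(\mu)^{-2}=\sum_{l\ge0}(\pi^2/6-1)^l<3$. So the monomials can be listed as $\mu_0,\mu_1,\ldots$ in order of nondecreasing weight, and then $(n+1)\,\omega(\mu_n)^{-2}\le3$. On the other hand, $\omega(\mu_n)\le n+1$, because $1,\zeta_0,\ldots,\zeta_{n-1}$ have weights $1,2,\ldots,n+1$. These two estimates show that $\delta_n\mapsto\mu_n$ is an isomorphism of $\fs$ onto ${\mathscr T}$.

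The weight of a monomial of length $l$ in $\zeta_0,\ldots,\zeta_{m-1}$ lies between $2^l$ and $(m+1)^l$. Therefore, setting the other variables equal to zero, we map ${\mathscr T}$ continuously onto ${\mathscr F}_m$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduce}]
Let $\psi_m\colon A\to B_m$ $(m\in\N)$ be homomorphisms to Banach algebras such that the seminorms $\|\psi_m(\cdot)\|$ determine the topology of the given algebra $A$. Fix $m$, and take $\varphi$ and $(b_n)$ for $\psi_m$ as in Lemma~\ref{factor}. Since $\|b_n\|\le1$, the substitution $\zeta_n\mapsto b_n$ defines a continuous homomorphism $\sigma\colon{\mathscr T}\to B_m$. Put $A_m:={\mathscr T}/\Ker\sigma$, and let $\sigma_m\colon A_m\to B_m$ be the induced injective continuous homomorphism.

The continuous linear map
$$
\eta_m\colon A\to A_m,\qquad a\mapsto\sum_n\varphi(a)_n\zeta_n+\Ker\sigma,
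$$
satisfies $\sigma_m\eta_m=\psi_m$. Since $\sigma_m$ is injective and $\psi_m$ is a homomorphism, $\eta_m$ is a homomorphism. The same equality shows that $(\eta_m)\colon A\to\prod_mA_m$ is an embedding. By Lemma~\ref{tensor}, the product is a continuous linear image of $\fs^{\N}$, and hence of $\fs$.
\end{proof}

The next proposition replaces relations involving infinite series by polynomial relations.

\begin{proposition}\label{present}
Let $A$ be a Fr\'echet--Arens--Michael algebra that is a quotient of $\fs$. Then there are a tempered sequence $(a_n)$ with dense linear span in $A$ and a set $\Sigma\subset\Z[i]\langle X_0,X_1,\ldots\rangle$ of polynomials vanishing at $(a_n)$ with the following property. If $(b_n)$ is a tempered sequence in an Arens--Michael algebra $D$ at which all elements of $\Sigma$ vanish, then there is a continuous homomorphism $\iota\colon A\to D$ with $\iota(a_n)=b_n$ for all $n$. The element $a_0$ can be prescribed arbitrarily.
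\end{proposition}

\begin{proof}
Let $\kappa\colon\fs\to A$ be a continuous linear surjection. Since $\fs\cong\CC\oplus\fs$ by means of the shift, we can prescribe $\kappa(\delta_0)$. Put $a_{2n}:=\kappa(\delta_n)$. Consider the following countable collection of pairs $(Q,\xi)$, where $Q$ is a polynomial in $X_0,X_2,X_4,\ldots$ and $\xi\in\fs$:
\begin{itemize}
\item the pairs $(0,\xi)$, where $\xi$ runs over a countable dense subset of $\Ker\kappa$;
\item one pair $(1,\xi)$ with $\kappa(\xi)=1$;
\item for all $m$ and $n$, one pair $(X_{2m}X_{2n},\xi)$ with $\kappa(\xi)=a_{2m}a_{2n}$.
\end{itemize}
In each case, $Q(a_0,a_2,\ldots)=\kappa(\xi)$. Arrange these pairs in a sequence $(Q_k,\xi^k)$, $k\in\Z_+$, in which each pair occurs infinitely often. Choose finitely supported sequences $r^k$ with entries in $\mathbb{Q}(i)$ such that $|\xi^k-r^k|_k\le2^{-k}$, and put
$$
a_{2k+1}:=2^k\kappa(\xi^k-r^k).
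$$
In $\fs$, the sequence $(\delta_n)$ is tempered and the sequence $2^k(\xi^k-r^k)$ is bounded. Hence $(a_n)$ is tempered. It satisfies the relations
\begin{equation}\label{sigma}
X_{2k+1}-2^k\Bigl(Q_k-\sum_nr^k_nX_{2n}\Bigr)=0\qquad(k\in\Z_+).
\end{equation}
Let $\Sigma$ consist of the left-hand sides of \eqref{sigma} with denominators cleared.

Now let $b=(b_n)$ be as in the statement. Since $b$ is tempered, the formula $\beta(\xi):=\sum_n\xi_nb_{2n}$ defines a continuous linear map $\fs\to D$, and
$$
Q_k(b)-\beta(r^k)=2^{-k}b_{2k+1}\to0\qquad(k\to\infty).
$$
Let $k\to\infty$ through the indices at which a given pair $(Q,\xi)$ occurs. Then $r^k\to\xi$ in $\fs$, and we obtain $Q(b)=\beta(\xi)$.

The pairs of the first kind show that $\beta$ vanishes on $\Ker\kappa$. By the open mapping theorem, $\beta=\iota\kappa$ for a continuous linear map $\iota\colon A\to D$, and $\iota(a_{2n})=b_{2n}$. The other pairs give $\iota(1)=1$ and $\iota(a_{2m}a_{2n})=b_{2m}b_{2n}$. The elements $a_{2n}$ span a dense subspace, so $\iota$ is a homomorphism. Finally, \eqref{sigma} implies that $\iota(a_{2k+1})=b_{2k+1}$.
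\end{proof}

We come to the main construction, which is used in both parts of the theorem.

\begin{proposition}\label{embed}
Let $A$ and $(a_n)$ be as in Proposition~\ref{present}. Then there are a number $q$ with $|q|=1$ and a continuous homomorphism $\iota\colon A\to\wR_q$ with the following properties.

\emph{(A)}~$1+q^{2^n}\ne0$ and $\iota(a_n)=xv_n$ for all $n$. The range of $\iota$ commutes with $u$, $v$ and $e$, and the equalities $e^2=ev=ve=e$ and $eu=0$ hold in $\wR_q$.

\emph{(B)}~Both $\iota$ and the map $a\mapsto\iota(a)e$ are topologically injective.
\end{proposition}

\begin{proof}
(A)~Let $J\subset P$ consist of the polynomials
\begin{gather*}
S(xv_0,xv_1,\ldots)\quad(S\in\Sigma),\qquad [xv_n,u],\ \ [xv_n,v],\ \ [xv_n,e]\quad(n\in\Z_+),\\
e^2-e,\qquad ev-e,\qquad ve-e,\qquad eu.
\end{gather*}
Take $q$ as in Proposition~\ref{force}. Then all these polynomials vanish in $\wR_q$. By Lemma~\ref{basic}(C), the sequence $(xv_n)$ is tempered, and so Proposition~\ref{present} provides a continuous homomorphism $\iota$ with $\iota(a_n)=xv_n$. Its range commutes with $u$, $v$ and $e$, because the span of the $a_n$ is dense.

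(B)~Fix a continuous submultiplicative seminorm $\|\cdot\|$ on $A$, and let $B$ be the corresponding Banach algebra. Since $(a_n)$ is tempered, there is an integer $k\ge1$ such that
$$
\|a_n\|\le2^k(n+1)^k\qquad(n\in\Z_+).
$$
We construct a Banach space representation of $R_q$ from which $\|\cdot\|$ can be recovered.

(1)~Let $\Gamma$ be the set of finitely supported sequences $\gamma=(\gamma_1,\gamma_2,\ldots)$ in $\Z_+$, and let $o$ be the zero sequence. Write $n\gamma:=(n,\gamma_1,\gamma_2,\ldots)$. The map $(n,\gamma)\mapsto n\gamma$ is a bijection of $\Z_+\times\Gamma$ onto $\Gamma$, and $0o=o$. Consider the Banach space
$$
E:=\Bigl\{\phi\colon\Gamma\to B:\ \|\phi\|:=\sum_{\gamma\in\Gamma}\|\phi(\gamma)\|\prod_l(\gamma_l+1)^k<\infty\Bigr\}.
$$
Let $b\delta_\gamma$ denote the function equal to $b$ at $\gamma$ and to zero elsewhere. Define operators $V_n$ on $E$ by $V_n(b\delta_\gamma):=b\delta_{n\gamma}$. Then $\|V_n\phi\|=(n+1)^k\|\phi\|$. Every $\phi\in E$ has a unique expansion $\phi=\sum_nV_n\phi_n$, and $\|\phi\|=\sum_n(n+1)^k\|\phi_n\|$. This gives the following principle.
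\begin{itemize}
\item[$(*)$] If $T_n$ are operators on $E$ with $\|T_n\|\le C(n+1)^k$ for all $n$, then there is a unique bounded operator $T$ on $E$ such that $TV_n=T_n$ for all $n$. Moreover, $\|T\|\le C$.
\end{itemize}

(2)~For $a\in A$, let $L_a$ be the operator of pointwise left multiplication by the image of $a$ in $B$. Then $\|L_a\|\le\|a\|$. Using $(*)$ in the last two cases, define
$$
\breve v:=V_0,\qquad \breve e\phi:=\phi(o)\delta_o,\qquad \breve uV_n:=V_{n+1},\qquad \breve xV_n:=L_{a_n}.
$$
Each of these four operators has norm at most $2^k$. For $G\in P$, let $\breve G$ be the value of $G$ at $\breve u,\breve v,\breve x,\breve e$. Then $\breve v_n=V_n$ and $\breve x\breve v_n=L_{a_n}$. The map $a\mapsto L_a$ is a homomorphism whose range commutes with $\breve u$, $\breve v$ and $\breve e$. Since $0o=o$, we have $\breve e^2=\breve e\breve v=\breve v\breve e=\breve e$. Also $\breve e\breve u=0$, because the functions in the range of $\breve u$ vanish at $o$. Therefore
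\begin{equation}\label{Jzero}
\breve G=0\qquad\text{for all $G\in J$}.
\end{equation}
Moreover,
\begin{equation}\label{fgbound}
\|\breve f_n\|\le(n+1)^k,\qquad\|\breve g_n\|\le(n+1)^k\qquad(n\in\Z_+).
\end{equation}
Indeed, this is clear for $n=0$. If it holds for $n$, then by \eqref{rec} the norms of $\breve f_{6n+j}$ and $\breve g_{6n+j}$ are at most $2^k(n+1)^k$, and \eqref{double} applies.

(3)~Define the remaining six operators by
\begin{gather*}
\breve tV_n:=V_{6n},\qquad \breve wV_n:=1,\qquad \breve fV_n:=\breve f_n,\qquad \breve gV_n:=\breve g_n,\\
\breve dV_n:=q^{2^n}V_n,\qquad \breve yV_n:=(1+q^{2^n})^{-1}\breve g_n.
\end{gather*}
The hypothesis of $(*)$ is obvious for $\breve t$, $\breve w$ and $\breve d$, and it is \eqref{fgbound} for $\breve f$ and $\breve g$. It also holds for $\breve y$. Indeed, if $g_n\in J$, then $\breve g_n=0$ by \eqref{Jzero}; otherwise $|1+q^{2^n}|\ge1$ by Proposition~\ref{force}(A).

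The ten operators satisfy \eqref{R1}--\eqref{R4}. The five relations for $tv$, $wv$, $fv$, $gv$ and $dv$ are the definitions with $n=0$. By the uniqueness in $(*)$, it suffices to check the others after multiplying on the right by $V_n$. We have
\begin{gather*}
\breve t\breve uV_n=V_{6n+6}=\breve u^6\breve tV_n,\qquad \breve w\breve uV_n=1=\breve wV_n,\\
\breve d\breve uV_n=q^{2^{n+1}}V_{n+1}=\breve u\breve d^{\,2}V_n,\qquad \breve y(1+\breve d)V_n=\breve g_n=\breve gV_n.
\end{gather*}
Since $\breve u^j\breve tV_n=V_{6n+j}$, the relations for $fu^jt$ and $gu^jt$ become the recursion \eqref{rec}.

(4)~We obtain a continuous homomorphism $\rho$ from $\wR_q$ to the algebra of bounded operators on $E$. The equality $\rho\iota(a)=L_a$ holds for $a=a_n$, and hence for all $a\in A$. Putting $\phi_0:=1\delta_o$, we get
$$
\|\rho(\iota(a))\phi_0\|=\|\rho(\iota(a)e)\phi_0\|=\|a\|\qquad(a\in A).
$$
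Here $\|\rho(\cdot)\phi_0\|$ is a continuous seminorm on $\wR_q$. Since the seminorm $\|\cdot\|$ on $A$ was arbitrary, (B) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}. Part~(A)]
The implication (i)$\Rightarrow$(iii) follows from Propositions~\ref{reduce} and~\ref{embed}. Since $R_q$ is finitely generated, $\wR_q$ is HFG, and so (iii)$\Rightarrow$(ii). Finally, HFG algebras are nuclear Arens--Michael algebras, and both properties pass to closed subalgebras. Thus (ii)$\Rightarrow$(i).
\end{proof}

\subsection*{Proof of part (B) of Theorem~\ref{main}}

It remains to check that the auxiliary generators add nothing to the corner.

\begin{proof}[Proof of Theorem~\ref{main}. Part~(B)]
The implication (iii)$\Rightarrow$(ii) is clear. A corner $pHp$ of an HFG algebra $H$ is the range of the continuous projection $a\mapsto pap$. So it is an Arens--Michael algebra and, by Lemma~\ref{tensor}, a quotient of $\fs$. Thus (ii)$\Rightarrow$(i).

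Suppose that (i) holds, and take $q$ and $\iota$ from Proposition~\ref{embed}. Then $a\mapsto\iota(a)e$ is an embedding of $A$ in $e\wR_qe$. We must show that it is surjective. Let $M$ be the linear span in $\wR_q$ of the elements
$$
v_{n_1}\cdots v_{n_l}\,e\,\iota(a)\qquad(l\in\Z_+,\ n_1,\ldots,n_l\in\Z_+,\ a\in A).
$$
Since $e=v_0e$, we have $M=\sum_nv_nM$. The product $ev_n$ equals $e$ for $n=0$ and vanishes for $n>0$, and so
$$
eM=\iota(A)e\subset M .
$$

We claim that $M$ is invariant under left multiplication by all ten generators. For $e$ this has just been shown, and for $v=v_0$ it is obvious. For $u$ it follows from $uv_n=v_{n+1}$. For $x$ it holds because $xv_n=\iota(a_n)$ commutes with $u$, $v$ and $e$. Hence $GM\subset M$ for all $G\in P$. Now let $z$ be one of $t,w,f,g,d,y$. By Lemma~\ref{basic}(B) and the condition $1+q^{2^n}\ne0$, the element $zv_n$ is a scalar multiple of an element of $P$. So $zM=\sum_nzv_nM\subset M$, which proves the claim.

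Since $e\in M$, it follows that $ere\in eM=\iota(A)e$ for all $r\in R_q$. The image of $R_q$ is dense in $\wR_q$, and $\iota(A)e$ is closed. Therefore $e\wR_qe=\iota(A)e$.
\end{proof}

\subsection*{Proof of Theorem~\ref{nouniv}}

Let $W$ be the set of words in the letters $1$ and $2$. For elements $z_1,\ldots,z_4$ of an algebra and $\alpha\in W$, let $z_\alpha$ be the corresponding product of $z_1$ and $z_2$. Let $\varepsilon$ be a function from a subset of $W$ to $\{0,1\}$. We say that a quadruple $(z_1,\ldots,z_4)$ in a Banach algebra \emph{realizes} $\varepsilon$ if
$$
z_3z_\alpha z_4=0\ \text{ when }\varepsilon(\alpha)=0,\qquad \|z_3z_\alpha z_4\|\ge1\ \text{ when }\varepsilon(\alpha)=1 .
$$
The quadruples that come from a nuclear space are too few to realize all functions.

\begin{lemma}\label{count}
Let $B$ be a Banach algebra, let $\beta\colon\fs\to B$ be a linear map with $\|\beta(\xi)\|\le|\xi|_0$, and let $r,C\in\N$. Put
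$$
K:=\{\xi\in\fs:\ |\xi|_0\le2^r,\ \ |\xi|_{2r+2}\le C\}.
$$
Then for every sufficiently large $m$ there is a $\{0,1\}$-valued function on the words of length $2m$ that is not realized by any quadruple of elements of $\beta(K)$.
\end{lemma}

\begin{proof}
Put $N:=2^m$ and $\eta:=N^{-2r-2}$. For $\xi\in K$ we have $\sum_{n\ge N}|\xi_n|\le C\eta$. A square grid with step $\eta/(2N)$ divides the disc of radius $2^r$ centered at zero into at most $(2^{r+2}N/\eta)^2$ parts of diameter at most $\eta/N$. Divide $K^4$ into classes according to the parts that contain the first $N$ coordinates of each of the four sequences. The number of classes is at most
$$
(2^{r+2}N/\eta)^{8N}=2^{\,8N(r+2+(2r+3)m)}.
$$
For large $m$ this is less than $2^{N^2}$, which is the number of $\{0,1\}$-valued functions on the words of length $2m$.

Let $(z_\nu)$ and $(z'_\nu)$ be the images under $\beta$ of two quadruples from the same class. All these elements have norm at most $2^r$, and $\|z_\nu-z'_\nu\|\le(2C+1)\eta$. Replacing one factor at a time, for $|\alpha|=2m$ we obtain
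\begin{align*}
\|z_3z_\alpha z_4-z'_3z'_\alpha z'_4\|&\le(2m+2)\,2^{r(2m+1)}(2C+1)\eta\\
&=(2m+2)(2C+1)\,2^{r}\,4^{-m}.
\end{align*}
For large $m$ this is less than $1$, and then the two quadruples cannot realize different functions. So each class realizes at most one function, and some function is not realized.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nouniv}]
Let $\psi_l\colon A\to B_l$ $(l\in\N)$ be homomorphisms to Banach algebras that determine the topology of $A$. By Lemma~\ref{factor}, $\psi_l(A)\subset\beta_l(\fs)$ for a linear map $\beta_l\colon\fs\to B_l$ with $\|\beta_l(\xi)\|\le|\xi|_0$. For each triple $(l,r,C)\in\N^3$, apply Lemma~\ref{count} to $\beta_l$, $r$ and $C$, using different values of $m$ for different triples. The resulting functions have disjoint domains, so they have a common extension $\varepsilon\colon W\to\{0,1\}$. Any four elements of $\fs$ lie in the set $K$ for some $r$ and $C$. Hence, for every $l$, no quadruple in $\psi_l(A)$ realizes $\varepsilon$.

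Let $H$ be the quotient of ${\mathscr F}_4$, with generators $\zeta_1,\ldots,\zeta_4$, by the closed two-sided ideal generated by the elements
$$
\zeta_3\zeta_\alpha\zeta_4-\varepsilon(\alpha)\qquad(\alpha\in W).
$$
This algebra is nonzero, because it acts on the $\ell^1$-space whose basis is the set of words in the letters $1$, $2$ and $4$. Namely, $\zeta_1$, $\zeta_2$ and $\zeta_4$ add the corresponding letter on the left. The generator $\zeta_3$ takes a word $\alpha4\alpha'$ with $\alpha\in W$ to $\varepsilon(\alpha)\alpha'$ and annihilates the words that do not contain $4$. These operators are contractions and satisfy the relations. By Theorem~\ref{main}(A), $H$ embeds in some $\wR_q$ with $|q|=1$. In particular, $\wR_q\ne0$.

Suppose that $\tau\colon R_q\to A$ is a nonzero multiplicative linear map. Then $p:=\tau(1)$ is a nonzero idempotent, and $\tau$ is a homomorphism to the Arens--Michael algebra $pAp$. So it extends to $\wR_q$. The images $z_\nu\in A$ of the generators of $H$ satisfy $z_3z_\alpha z_4=\varepsilon(\alpha)p$. Choose $l$ with $\psi_l(p)\ne0$. A nonzero idempotent in a Banach algebra has norm at least $1$, so the quadruple $(\psi_l(z_\nu))$ realizes $\varepsilon$. This is a contradiction.
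\end{proof}

\subsection*{Algebras of power series, bases, and nontriviality of envelopes}

We first answer Questions~2 and~3 of \cite{Ar21} about the algebras \eqref{As}. A Stein algebra is the algebra $\mathcal{O}(X)$ of a Stein space $X$, which need not be reduced.

\begin{theorem}\label{Asthm}
Let $s\in[0,\infty]$.

\emph{(A)}~${\mathscr A}_s$ embeds in the envelope of a finitely presented algebra, and hence in an HFG algebra. It is also a corner of such an envelope.

\emph{(B)}~${\mathscr A}_s$ embeds in a Stein algebra if and only if $s=0$ or $s=\infty$.
\end{theorem}

\begin{proof}
(A)~As a Fr\'echet space, the Arens--Michael algebra ${\mathscr A}_s$ is isomorphic to $\mathcal{O}(\CC)={\mathscr F}_1$ if $s<\infty$ and to $\CC^{\N}$ if $s=\infty$. Both are quotients of $\fs$, so Theorem~\ref{main} applies.

(B)~We have ${\mathscr A}_0=\mathcal{O}(\CC)$. The truncation maps embed $\CC[[z]]$ in $\prod_{n\ge1}\CC[z]/(z^n)$. This product is the algebra of the closed analytic subspace of $\CC$ that has a point of multiplicity $n$ at each $n\in\N$, and this subspace is Stein.

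Let $0<s<\infty$, and suppose that $\iota\colon{\mathscr A}_s\to\mathcal{O}(X)$ is an embedding. For $\lambda\ne0$, the series $\sum_n\lambda^{-n}z^n$ belongs to ${\mathscr A}_s$, so $z-\lambda$ is invertible. Hence the value of the section $\iota(z)$ at every point of $X$ is zero. By R\"uckert's Nullstellensatz, all its germs are nilpotent. By compactness, its restriction to any relatively compact open subset of $X$ is nilpotent. The Fr\'echet algebra $\mathcal{O}(X)$ is the projective limit of the algebras $\mathcal{O}(U_m)$, where $(U_m)$ is an exhaustion of $X$ by relatively compact open subsets. Therefore every continuous seminorm on $\mathcal{O}(X)$ vanishes at $\iota(z)^n$ for large $n$. This is impossible, since ${\mathscr A}_s$ has a continuous norm and $\iota$ is an embedding.
\end{proof}

A Fr\'echet space has the \emph{bounded approximation property} if its identity operator is the pointwise limit of an equicontinuous net of operators of finite rank. Every Fr\'echet space with a Schauder basis has this property, and it passes to complemented subspaces.

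\begin{proposition}\label{nobasis}
For some $q$, the envelope $\wR_q$ does not have the bounded approximation property. In particular, it has no Schauder basis.
\end{proposition}

\begin{proof}
By a result of Dubinsky and Vogt \cite{DV85}, there is a quotient $X$ of $\fs$ without the bounded approximation property. Give $X$ the zero multiplication and adjoin an identity. The resulting Arens--Michael algebra $\CC\oplus X$ is a quotient of $\fs$. By Theorem~\ref{main}(B), it is a corner of some $\wR_q$. Hence $X$ is isomorphic to a complemented subspace of $\wR_q$.
\end{proof}

Finally, we return to the question that motivated \cite{Ar21}: when is the analytic form of a system of relations nontrivial? For the relation $[x,y]=h(y)$, it is shown there that this happens exactly when $h$ has a zero. For general polynomial relations, the answer can depend on a parameter in an almost arbitrary way.

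\begin{proposition}\label{Fsigma}
For a subset $Z$ of $\CC$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $Z$ is a countable union of closed sets.
\item[(ii)] There is a finite system of polynomial relations, with coefficients polynomial in $\lambda$, that has a solution in a nonzero Banach algebra exactly when $\lambda\in Z$.
\end{enumerate}
In \emph{(ii)} one can take the relations \eqref{R1}--\eqref{R4}, with a suitable fixed $q$, together with $xv=\lambda$.
\end{proposition}

\begin{proof}
Suppose that (ii) holds. Let $Z_m$ be the set of those $\lambda$ for which there is a solution by elements of norm at most $m$ in a Banach algebra with $\|1\|=1$. Every nonzero Banach algebra has an equivalent submultiplicative norm with $\|1\|=1$, so $Z=\bigcup_mZ_m$. Let $\lambda_n\in Z_m$ converge to $\lambda$, and take corresponding solutions in Banach algebras $B_n$. They give a solution for $\lambda$ in the quotient of the $\ell^\infty$-sum of the $B_n$ by their $c_0$-sum. The identity of this quotient has norm $1$. Hence $Z_m$ is closed.

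Conversely, write $Z=\bigcup_mK_m$ with $K_m$ compact. Let $A_m$ be the quotient of $C^\infty(\mathbb{R}^2)$ by the ideal of functions vanishing on $K_m\subset\CC=\mathbb{R}^2$. It is a continuous linear image of the Schwartz space, which is isomorphic to $\fs$. So $A:=\prod_mA_m$ is a Fr\'echet--Arens--Michael algebra and a quotient of $\fs$. Apply Propositions~\ref{present} and~\ref{embed}, taking for $a_0$ the element given in each factor by the identity function on $\CC$. Then $xv=\iota(a_0)$.

If $\lambda\notin Z$, then $a_0-\lambda$ is invertible in $A$. So $xv-\lambda$ is invertible in $\wR_q$, and the system has no solution in a nonzero Banach algebra. If $\lambda\in Z$, then evaluation at $\lambda$ in a suitable factor is a continuous character $\chi$ of $A$ with $\chi(a_0)=\lambda$. Carry out the construction in the proof of Proposition~\ref{embed}(B) for the seminorm $|\chi(\cdot)|$. It gives operators on a nonzero Banach space that satisfy \eqref{R1}--\eqref{R4} and $\breve x\breve v=L_{a_0}=\lambda$.
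\end{proof}

\end{document}
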